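\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rnabla}{\mathring{\nabla}}
\newcommand{\rR}{\mathring{R}}
\newcommand{\rT}{\mathring{T}}

\title[Moving frames and foliations of bounded geometry]{Moving frames and Riemannian foliations of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{57R30, (53C12, 53C20)}

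\keywords{Riemannian foliation, bounded geometry, O'Neill tensors, moving frame}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez L\'opez, Kordyukov and Leichtnam that characterizes Riemannian foliations of bounded geometry by means of normal foliation charts. It consists of one estimate for frames transported along geodesics, used twice. The injectivity condition is taken in the corrected form later adopted by those authors. We show that a correction is necessary, and give two chart-free equivalents of the corrected condition.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Bounded geometry of a Riemannian manifold can be expressed in two ways. One asks for a positive injectivity radius and for bounds on the covariant derivatives of the curvature. The other asks for normal charts of a fixed size in which the metric coefficients have uniformly bounded derivatives. Their equivalence is due to Eichhorn \cite{Eichhorn}. Another proof, suggested by Roe \cite{Roe} and based on the radial differential equations of Atiyah, Bott and Patodi \cite{ABP}, was worked out by Schick \cite{Schick}, who also allowed a boundary.

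For Riemannian foliations, a definition by charts was given by Sanguiao \cite{Sanguiao}. \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL14} gave a definition involving the curvature and the O'Neill tensors, and their main theorem characterizes it by bounds on the metric in normal foliation charts. Their proof extends that of Schick. It develops a theory of adapted Jacobi fields for the estimates of order zero, and invokes Eichhorn's theorem on local transversals. For the higher derivatives, it integrates radial equations for a coframe and for two kinds of Christoffel symbols, with separate cases for transverse and leafwise indices. A different way to treat adapted charts, used by Gro{\ss}e and Schneider for Fermi coordinates \cite{GS}, is to compare them with ordinary normal charts, but this also rests on Eichhorn's theorem.

We prove the main theorem of \cite{AKL14} (Theorem~\ref{t:main}) using only the structure equations and Gronwall's inequality. The point is that a bounded family of moving frames stays bounded when it is transported along geodesics (Proposition~\ref{p:transport}). The frames are taken along arbitrary smooth maps, which may even be constant, so the statement can be iterated. A normal foliation chart is obtained from a constant frame by two such transports, one horizontal and one leafwise, and the theorem follows. No separate estimate of order zero, comparison theorem or distinction of indices is needed. Eichhorn's theorem is not used; it is recovered as the case of a single leaf.

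The ingredients have known sources. For a constant initial frame, the linear system~\eqref{e:system} below is Cartan's polar form of the structure equations \cite[Chapter~I, \S8]{Helgason}. The frame attached to a normal foliation chart is the one of \cite{AKL14}. An induction that alternates between the curvature components and the coefficients of a frame appears in \cite{Schick}, and related ODE estimates for canonical coordinates of vector fields can be found in \cite{SS}. The simplification comes from keeping the time of the geodesics as an independent variable and allowing arbitrary initial frames.

The hypothesis on injectivity radii needs a comment. In \cite[Definition~8.1]{AKL14}, the leafwise and transverse injectivity radii are required to be positive, but the second condition depends on the choice of a defining cocycle. The same authors later replaced this requirement with positivity of the injectivity bi-radius \cite[Section~5]{AKL20}, \cite[Section~3.4.1]{AKL24}, and Theorem~\ref{t:main} is stated with that definition. The last section, which is not needed for its proof, settles the relation with the original wording. If arbitrary cocycles are admitted, the original statement is false (Example~\ref{ex:cusp}). If the cocycle has a Lebesgue number in a suitable sense, it is true, and it also holds with the injectivity radius of the ambient manifold in place of the two radii (Proposition~\ref{p:radii}).

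\section{Preliminaries}\label{s:prelim}

Throughout, $\FF$ is a Riemannian foliation of codimension $n'$ and dimension $n''$ on a manifold $M$ of dimension $n=n'+n''$, and $g$ is a bundle-like metric, with Levi-Civita connection $\nabla$ and curvature $R$. Completeness is not assumed. Write $\bV$ and $\bH$ for the orthogonal projections onto the vertical bundle $T\FF$ and the horizontal bundle $T\FF^\perp$. The {\em O'Neill tensors\/} \cite{ONeill} and the {\em adapted connection\/} \cite{AT} are
\begin{align*}
	\sT_EF&=\bH\nabla_{\bV E}(\bV F)+\bV\nabla_{\bV E}(\bH F)\;,\\
	\sA_EF&=\bH\nabla_{\bH E}(\bV F)+\bV\nabla_{\bH E}(\bH F)\;,\\
	\rnabla_EF&=\bV\nabla_E(\bV F)+\bH\nabla_E(\bH F)\;.
\end{align*}
The last formula shows that $\rnabla$ is metric, preserves $T\FF$ and $T\FF^\perp$, and induces the Levi-Civita connection on each leaf. Hence the $\rnabla$-geodesics have constant speed, and those with vertical initial velocity are the geodesics of the leaves. Let $\rT$ and $\rR$ be the torsion and curvature of $\rnabla$.

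A tensor field $K$ on $M$ is called {\em $C^\infty$-bounded\/} if $\sup_M|\nabla^mK|<\infty$ for every $m\ge0$.

\begin{lem}\label{l:tensors}
	Suppose that $R$, $\sT$ and $\sA$ are $C^\infty$-bounded. Then so are $\rT$ and $\rR$, and so is $\rnabla K$ for every $C^\infty$-bounded $K$.
\end{lem}

\begin{proof}
	We have $\rnabla=\nabla-\sS$ with $\sS=\sT+\sA$. Denoting by a dot the action of endomorphisms on tensors as derivations, we get
	\begin{gather*}
		\rnabla_EK=\nabla_EK-\sS_E\cdot K\;,\qquad\rT(E,F)=\sS_FE-\sS_EF\;,\\
		\rR(E,F)=R(E,F)-(\nabla_E\sS)_F+(\nabla_F\sS)_E+[\sS_E,\sS_F]\;.
	\end{gather*}
	The class of $C^\infty$-bounded tensor fields is closed under $\nabla$, sums, tensor products, contractions and permutations of arguments, so the result follows.
\end{proof}

\section{Moving frames along geodesics}\label{s:frames}

A {\em frame\/} at $q\in M$ is a linear isometry $u:\R^n\to T_qM$. A {\em moving frame\/} on an open set $\Omega\subset\R^N$ is a smooth family of frames $u(x):\R^n\to T_{f(x)}M$, $x\in\Omega$. Its {\em base map\/} $f:\Omega\to M$ may have any rank. Let $\rnabla_\alpha$ be the covariant derivative along $f$ with respect to the $\alpha$th variable. The {\em coefficients\/} of $u$ are the functions $\theta_\alpha:\Omega\to\R^n$ and $\omega_\alpha:\Omega\to\mathfrak{so}(n)$ determined by
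\[
	\partial_\alpha f=u\,\theta_\alpha\;,\qquad
	\rnabla_\alpha(u\,\xi)=u\,(\partial_\alpha\xi+\omega_\alpha\xi)\quad\text{for }\xi\in C^\infty(\Omega,\R^n)\;.
\]
For a tensor field $K$ on $M$, let $K_u(x)$ be the tensor on $\R^n$ that corresponds to $K(f(x))$ via $u(x)$; thus $|K_u|=|K|\circ f$. We have
\begin{align}
	\partial_\alpha K_u+\omega_\alpha\cdot K_u&=(\rnabla K)_u(\theta_\alpha)\;,\label{e:tensor}\\
	\partial_\alpha\theta_\beta-\partial_\beta\theta_\alpha+\omega_\alpha\theta_\beta-\omega_\beta\theta_\alpha
	&=\rT_u(\theta_\alpha,\theta_\beta)\;,\label{e:torsion}\\
	\partial_\alpha\omega_\beta-\partial_\beta\omega_\alpha+[\omega_\alpha,\omega_\beta]
	&=\rR_u(\theta_\alpha,\theta_\beta)\;.\label{e:curvature}
\end{align}
Indeed,~\eqref{e:tensor} is the expression of $\rnabla_{\partial_\alpha f}K$ in the frame $u$, and the structure equations~\eqref{e:torsion} and~\eqref{e:curvature} are the expressions of
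\[
	\rnabla_\alpha\partial_\beta f-\rnabla_\beta\partial_\alpha f=\rT(\partial_\alpha f,\partial_\beta f)\;,\qquad
	[\rnabla_\alpha,\rnabla_\beta]=\rR(\partial_\alpha f,\partial_\beta f)\;.
\]

A family of functions on $\Omega$ is called {\em $C^m$-bounded\/} if a single constant bounds all of their partial derivatives of order $\le m$ on $\Omega$, and {\em $C^\infty$-bounded\/} if this holds for each $m$. A family of moving frames is called $C^\infty$-bounded if the family of their coefficients is.

Given a frame $u$ and $v\in\R^n$, let $\Phi_vu$ be the frame obtained by $\rnabla$-parallel transport of $u$ along the $\rnabla$-geodesic $\gamma:[0,1]\to M$ with $\dot\gamma(0)=uv$, provided that this geodesic exists.

\begin{prop}\label{p:transport}
	Suppose that $R$, $\sT$ and $\sA$ are $C^\infty$-bounded. Let $\{u_\lambda\}$ be a $C^\infty$-bounded family of moving frames on $\Omega$, and let $v:\Omega\to\R^n$ be a $C^\infty$-bounded function. If the moving frames $x\mapsto\Phi_{v(x)}u_\lambda(x)$ are defined on $\Omega$, then they form a $C^\infty$-bounded family.
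\end{prop}

\begin{proof}
	Consider the moving frame $u(t,x)=\Phi_{tv(x)}u_\lambda(x)$, defined around $[0,1]\times\Omega$. Let $\theta_t,\omega_t$ be its coefficients for the variable $t$, and $\theta_i,\omega_i$ those for $x^i$. Along each geodesic $t\mapsto f(t,x)$, both the frame and the velocity are parallel, so $\omega_t=0$ and $\theta_t=v$. Therefore~\eqref{e:torsion} and~\eqref{e:curvature} give
	\begin{equation}\label{e:system}
		\partial_t\theta_i=\omega_iv+\rT_u(v,\theta_i)+\partial_iv\;,\qquad
		\partial_t\omega_i=\rR_u(v,\theta_i)\;.
	\end{equation}
	This is a linear system $\partial_ty=Ly+b$ for $y=(\theta_i,\omega_i)_{i=1}^N$. The entries of $L$ are universal polynomials in the components of $v$, $\rT_u$ and $\rR_u$, and $b=(\partial_iv,0)_{i=1}^N$.

	Regard all functions as families of functions of $x$, parametrized by $\lambda$ and $t\in[0,1]$. We prove the following by induction on $m\ge0$:
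	\begin{itemize}
		\item[(a$_m$)] $K_u$ is $C^m$-bounded for every $C^\infty$-bounded tensor field $K$.
		\item[(b$_m$)] $y$ is $C^m$-bounded.
	\end{itemize}
	Property (a$_0$) holds because $|K_u|=|K|\circ f$.

	Assume (a$_m$), and also (b$_{m-1}$) if $m>0$. By Lemma~\ref{l:tensors}, (a$_m$) applies to $\rT$ and $\rR$, so $L$ is $C^m$-bounded. For a partial derivative $\partial_I$ of order $m$ in $x$, the Leibniz rule gives
	\[
		\partial_t(\partial_Iy)=L\,\partial_Iy+b_I\;,\qquad
		b_I=\partial_Ib+\sum_{J<I}\binom{I}{J}\,\partial_{I-J}L\;\partial_Jy\;.
	\]
	Only derivatives of $y$ of order $<m$ occur in $b_I$, so $|L|,|b_I|\le C$ for some $C$ independent of $\lambda$, $t$ and $x$. By Gronwall's inequality,
	\[
		|\partial_Iy(t,x)|\le e^C\bigl(|\partial_Iy(0,x)|+C\bigr)\;.
	\]
	Since $y(0,\cdot)$ consists of the coefficients of $u_\lambda$, we get (b$_m$).

	Now assume (a$_m$) and (b$_m$). By~\eqref{e:tensor},
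	\[
		\partial_iK_u=(\rnabla K)_u(\theta_i)-\omega_i\cdot K_u\;.
	\]
	The right-hand side is $C^m$-bounded, because (a$_m$) applies to both $K$ and $\rnabla K$ by Lemma~\ref{l:tensors}. This gives (a$_{m+1}$) and completes the induction.

	The statement is the case $t=1$ of the properties (b$_m$).
\end{proof}

\section{Normal foliation coordinates}\label{s:coordinates}

Write $x=(x',x'')\in\R^{n'}\times\R^{n''}=\R^n$. The symbols $B'$ and $B''$ stand for open balls centered at $0$ in $\R^{n'}$ and $\R^{n''}$. Their radius may be added as a subscript, and we set $\Omega_r=B'_r\times B''_r$.

At each $p\in M$, choose a frame $u_p$ that maps $\{0\}\times\R^{n''}$ onto $T_p\FF$. Let $\kappa_p$ be the base map of the moving frame
\begin{equation}\label{e:frame}
	s_p(x)=\Phi_{(0,x'')}\Phi_{(x',0)}u_p\;.
\end{equation}
So $\kappa_p(x)$ is reached from $p$ by following a horizontal $\rnabla$-geodesic of length $|x'|$, and then a geodesic of a leaf of length $|x''|$. This is the map $\kappa_p$ of \cite[Section~6]{AKL14}. Another choice of $u_p$ only composes it with an element of $\mathrm{O}(n')\times\mathrm{O}(n'')$.

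For each vector $e_i$ of the standard basis, $t\mapsto\kappa_p(te_i)$ is the $\rnabla$-geodesic with initial velocity $u_pe_i$. Hence the differential of $\kappa_p$ at $0$ is $u_p$, and the functions $g^p_{ij}=g(\partial_i\kappa_p,\partial_j\kappa_p)$ satisfy
\begin{equation}\label{e:center}
	g^p_{ij}(0)=\delta_{ij}\;.
\end{equation}
Let $(g_p^{ij})$ be the inverse of the matrix $(g^p_{ij})$, where it exists.

Note that $\kappa_p(x',\cdot)$ is the exponential map at $\kappa_p(x',0)$ of the leaf through that point, written in an orthonormal basis. Thus, if $\kappa_p$ is a diffeomorphism of $B'\times B''$ onto an open set $U_p$, its inverse $x_p=(x'_p,x''_p):U_p\to B'\times B''$ is a foliation chart. It is called a {\em normal foliation chart\/} at $p$, and its metric coefficients are $g^p_{ij}$ and $g_p^{ij}$. The next result does not require $\kappa_p$ to be injective.

\begin{prop}\label{p:coefficients}
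	Suppose that $R$, $\sT$ and $\sA$ are $C^\infty$-bounded, and that all maps $\kappa_p$ are defined on the same $B'\times B''$. Then there is some $\Omega_\rho\subset B'\times B''$ on which the functions $g^p_{ij}$ and $g_p^{ij}$, $p\in M$, form a $C^\infty$-bounded family, and on which
	\begin{equation}\label{e:comparable}
		\tfrac12|\xi|\le|\kappa_{p*}\xi|\le2|\xi|\qquad(p\in M,\ \xi\in\R^n)\;.
	\end{equation}
\end{prop}

\begin{proof}
	As constant moving frames on $B'\times B''$, the $u_p$ have zero coefficients. Apply Proposition~\ref{p:transport} with $v(x)=(x',0)$, and then again with $v(x)=(0,x'')$. It follows that the family $\{s_p\}$ of~\eqref{e:frame} is $C^\infty$-bounded. In terms of the coefficients of $s_p$, we have $g^p_{ij}=\langle\theta_i,\theta_j\rangle$, so these functions are $C^\infty$-bounded. By~\eqref{e:center} and the bound on their first derivatives, the eigenvalues of $(g^p_{ij})$ lie in $[1/4,4]$ on some $\Omega_\rho$ independent of $p$. This is~\eqref{e:comparable}, and Cramer's rule gives the bounds for $g_p^{ij}$.
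\end{proof}

\section{Bounded geometry}\label{s:bounded geometry}

\begin{defn}[{\cite[Definition~8.1]{AKL14}, as amended in \cite[Section~5]{AKL20}}]\label{d:bounded geometry}
	The foliation $\FF$ has {\em positive injectivity bi-radius\/} if, for some $B'$ and $B''$, every $\kappa_p$ is a diffeomorphism of $B'\times B''$ onto an open set. It is of {\em bounded geometry\/} if, in addition, $R$, $\sT$ and $\sA$ are $C^\infty$-bounded.
\end{defn}

\begin{thm}[\'Alvarez L\'opez, Kordyukov and Leichtnam]\label{t:main}
	The foliation $\FF$ is of bounded geometry if and only if there are balls $B'$ and $B''$, and normal foliation charts $x_p:U_p\to B'\times B''$ at all points $p\in M$, such that the set of all functions $g^p_{ij}$ and $g_p^{ij}$ is bounded in the Fr\'echet space $C^\infty(B'\times B'')$.
\end{thm}

\begin{proof}
	The ``only if'' part follows from Proposition~\ref{p:coefficients}, with the balls $B'_\rho$ and $B''_\rho$.

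	For the ``if'' part, the injectivity bi-radius is positive by hypothesis. In a foliation chart, $T\FF$ is spanned by the fields $\partial_i$ with $i>n'$. So
	\[
		\bV\partial_k=\sum_{i,j>n'}g_{ki}\,\hat g^{ij}\,\partial_j\;,\qquad\bH=\id-\bV\;,
	\]
	where $(\hat g^{ij})$ is the inverse of the block $(g_{ij})_{i,j>n'}$. Together with the usual formula for the Christoffel symbols, this shows that the components of $\nabla^mR$, $\nabla^m\sT$ and $\nabla^m\sA$ are universal polynomials in $g^{ij}$, $\hat g^{ij}$, $g_{ij}$ and the partial derivatives of $g_{ij}$. Evaluate them at the center of the chart $x_p$. There the three matrices equal the identity by~\eqref{e:center}, and each derivative of $g^p_{ij}$ is bounded independently of $p$. Hence the norms of $\nabla^mR$, $\nabla^m\sT$ and $\nabla^m\sA$ at $p$ are bounded independently of $p$.
\end{proof}

\begin{rem}
	We have not used that $g$ is bundle-like. With the same definitions, Theorem~\ref{t:main} holds for any foliation of a Riemannian manifold.
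\end{rem}

\section{Injectivity radii}\label{s:radii}

Let us compare Definition~\ref{d:bounded geometry} with its original version in \cite{AKL14}. The {\em leafwise injectivity radius\/} is the infimum of the injectivity radii of the leaves. A {\em defining cocycle\/} is given by a covering of $M$ by domains $U_a$ of foliation charts, with projections $\pi_a:U_a\to\Sigma_a$ along the plaques, such that each plaque of any $U_a$ meets at most one plaque of any $U_b$. Each $\Sigma_a$ carries the metric that makes $\pi_a$ a Riemannian submersion. Given also compact sets $Q_a\subset U_a$ covering $M$, the {\em transverse injectivity radius\/} is the infimum, over all $a$, of the injectivity radii of $\Sigma_a$ at the points of $\pi_a(Q_a)$.

If $n'>0$, this infimum can always be made zero by using small charts, so its positivity can only be required for some choice of $\{U_a,\pi_a,Q_a\}$. We call such a choice {\em uniform\/} if there is some $\delta>0$ such that the ball $B(p,\delta)$ of $M$ is relatively compact in $U_a$ for all $a$ and $p\in Q_a$.

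A Riemannian submersion relates $\bH\nabla_XY$, for projectable horizontal fields $X$ and $Y$, to the Levi-Civita connection of the base \cite[Lemma~1]{ONeill}. So $\pi_a$ maps horizontal $\rnabla$-geodesics to geodesics. Therefore, if the broken geodesic that defines $\kappa_p(x)$ lies in $U_a$, then
\begin{equation}\label{e:projection}
	\pi_a\kappa_p(x)=\exp_{\pi_a(p)}\bigl(\pi_{a*}u_p(x',0)\bigr)\;.
\end{equation}

\begin{prop}\label{p:radii}
	If $R$, $\sT$ and $\sA$ are $C^\infty$-bounded, then the following conditions are equivalent:
	\begin{itemize}
		\item[(i)] $\FF$ has positive injectivity bi-radius.
		\item[(ii)] $M$ has positive injectivity radius.
		\item[(iii)] The leafwise injectivity radius is positive, and so is the transverse injectivity radius for some uniform choice of $\{U_a,\pi_a,Q_a\}$.
	\end{itemize}
\end{prop}

\begin{proof}
	Assume (iii), and take $r>0$ smaller than $\delta/2$ and than both radii. For $p\in Q_a$ and $x\in\Omega_r$, the broken geodesic defining $\kappa_p(x)$ cannot leave the relatively compact set $B(p,\delta)$, so it exists and lies in $U_a$. By~\eqref{e:projection}, $\kappa_p(x)$ determines $x'$. It then determines $x''$, since $\kappa_p(x',\cdot)$ is an exponential map of a leaf. Thus $\kappa_p$ is injective on $\Omega_r$, and it is a local diffeomorphism on some $\Omega_\rho\subset\Omega_r$ by~\eqref{e:comparable}. This gives (i).

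	Assume (ii). Then $M$ is complete, and the maps $\kappa_p$ are defined on $\R^n$ because $\rnabla$-geodesics have constant speed. Take $\rho$ as in Proposition~\ref{p:coefficients}, and $0<\epsilon\le\rho/10$ with $4\epsilon$ smaller than the injectivity radius of $M$. Equip $\Omega_\rho$ with the metric $\kappa_p^*g$, and let $x\ne y$ have Euclidean norm $<\epsilon$. By~\eqref{e:comparable}, their distance is $<4\epsilon$, and the closed ball of center $x$ and radius $4\epsilon$ is compact, being contained in $\{|z|\le9\epsilon\}$. So a minimizing geodesic joins $x$ to $y$. Its image is a non-constant geodesic of $M$ of length $<4\epsilon$, whence $\kappa_p(x)\ne\kappa_p(y)$. This gives (i), with the product $\Omega_{\epsilon/2}$.

	Finally, assume (i). Take $\rho$ as in Proposition~\ref{p:coefficients}, with every $\kappa_p$ injective on $\Omega_\rho$, and let $U_{p,\epsilon}=\kappa_p(\Omega_\epsilon)$. By~\eqref{e:comparable} and the definition of $\kappa_p$,
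	\begin{equation}\label{e:balls}
		B(p,\epsilon/2)\subset U_{p,\epsilon}\subset B(p,2\epsilon)\qquad(0<\epsilon\le\rho)\;.
	\end{equation}
	So the geodesics of $M$ of length $<\rho/4$ starting at $p$ stay in $U_{p,\rho/2}$, which is relatively compact in $U_{p,\rho}$. Hence $E_p=x_p\circ\exp_p\circ\,u_p$ is defined on the Euclidean ball of radius $\rho/4$. The Christoffel symbols of $\nabla$ in the charts $x_p$ are $C^\infty$-bounded on $\Omega_\rho$, and these geodesics have coordinate speed $\le\rho/2$. Differentiating the geodesic equation once and twice with respect to the initial velocity, and applying Gronwall's inequality each time, we bound the second derivatives of $E_p$ independently of $p$. Since $dE_p(0)=\id$, we get $|dE_p-\id|\le1/2$ on a ball independent of $p$. There $E_p$ is an injective local diffeomorphism, which gives (ii).

	To get (iii), note that the leafwise injectivity radius is $\ge\rho$, because $\kappa_p(0,\cdot)$ is the exponential map at $p$ of the leaf through $p$. Let $\epsilon=\rho/12$. If $U_{p,\epsilon}$ meets $U_{q,\epsilon}$, then $U_{p,\epsilon}\subset B(q,6\epsilon)\subset U_{q,\rho}$ by~\eqref{e:balls}, so $x'_q$ is constant on each plaque of $U_{p,\epsilon}$. Thus the maps $x'_p:U_{p,\epsilon}\to B'_\epsilon$ give a defining cocycle. With $Q_p=\{p\}$, this choice is uniform for $\delta=\epsilon/4$, again by~\eqref{e:balls}. By~\eqref{e:projection}, the exponential map at $0$ of the metric induced on $B'_\epsilon$ is the identity, so the transverse injectivity radius is $\ge\epsilon$.
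\end{proof}

Therefore Theorem~\ref{t:main} remains true if (ii) or (iii) replaces (i) in Definition~\ref{d:bounded geometry}. The next example shows that the word ``uniform'' cannot be removed from (iii).

\begin{ex}\label{ex:cusp}
	Every non-zero element $(a,b)$ of the lattice
	\[
		\Lambda=\{\,(k+l\sqrt2,\,k-l\sqrt2)\mid k,l\in\Z\,\}\subset\R^2
	\]
	satisfies $|ab|=|k^2-2l^2|\ge1$. Let $M=(\R^2/\Lambda)\times\R$, with the metric
	\[
		g=e^{-2t}(dy^2+dz^2)+dt^2\;,
	\]
	and let $\FF$ be the foliation by $y$-lines. The metric is bundle-like, and the transverse metric $e^{-2t}dz^2+dt^2$ is that of the hyperbolic plane. The maps $(y,z,t)\mapsto(e^sy+a,e^sz+b,t+s)$, for $a,b,s\in\R$, act transitively on the universal cover and preserve the lifts of $g$ and $\FF$. So $R$, $\sT$ and $\sA$ are $C^\infty$-bounded. The leaves are isometric to $\R$, and the leafwise injectivity radius is infinite.

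	For $p\in M$ represented by $(y_0,z_0,t_0)$, let $D_p$ be the open hyperbolic disc of center $(z_0,t_0)$ and radius $1$. On $D_p$, we have $|t-t_0|<1$ and $|z-z_0|<2e^{t_0}$. Hence, for $c\le1/8$, the set $\{|y-y_0|<ce^{-t_0}\}\times D_p$ projects injectively to $M$, by the property of $\Lambda$. Let $W_{p,c}$ be its image, and let $W_p=W_{p,1/128}$. If $W_q$ meets $W_p$, then the $t$-coordinates of $p$ and $q$ differ by less than $2$. Since $2e^2<15$, the coordinate $y$ then varies by less than $15e^{-t_0}/128$ along each plaque of $W_q$. So a plaque of $W_q$ that meets $W_p$ lies in a single plaque of $W_{p,1/8}$, and meets only one plaque of $W_p$. Thus the projections $W_p\to D_p$ give a defining cocycle. With $Q_p=\{p\}$, its transverse injectivity radius is $1$.

	However, $M$ has non-contractible loops of arbitrarily small length as $t\to\infty$, so its injectivity radius is zero. By Proposition~\ref{p:radii}, there are no normal foliation charts at all points $p$ with $B'$ and $B''$ independent of $p$.
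\end{ex}

\begin{thebibliography}{99}

\bibitem{AKL14}
J.A. \'Alvarez L\'opez, Y.A. Kordyukov, and E.~Leichtnam, \emph{Riemannian foliations of bounded geometry}, Math. Nachr. \textbf{287} (2014), 1589--1608, arXiv:1308.0637.

\bibitem{AKL20}
\bysame, \emph{Analysis on Riemannian foliations of bounded geometry}, arXiv:1905.12912.

\bibitem{AKL24}
\bysame, \emph{A trace formula for foliated flows}, arXiv:2402.06671.

\bibitem{AT}
J.A. \'Alvarez L\'opez and P.~Tondeur, \emph{Hodge decomposition along the leaves of a Riemannian foliation}, J. Funct. Anal. \textbf{99} (1991), 443--458.

\bibitem{ABP}
M.F. Atiyah, R.~Bott, and V.K. Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. \textbf{19} (1973), 279--330.

\bibitem{Eichhorn}
J.~Eichhorn, \emph{The boundedness of connection coefficients and their derivatives}, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{GS}
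N.~Gro{\ss}e and C.~Schneider, \emph{Sobolev spaces on Riemannian manifolds with bounded geometry: general coordinates and traces}, Math. Nachr. \textbf{286} (2013), 1586--1613, arXiv:1301.2539.

\bibitem{Helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{Roe}
J.~Roe, \emph{An index theorem on open manifolds.~I}, J. Differential Geom. \textbf{27} (1988), 87--113.

\bibitem{Sanguiao}
L.~Sanguiao, \emph{$L^2$-invariants of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{33} (2008), 271--292.

\bibitem{Schick}
T.~Schick, \emph{Manifolds with boundary and of bounded geometry}, Math. Nachr. \textbf{223} (2001), 103--120, arXiv:math/0001108.

\bibitem{SS}
B.~Stovall and B.~Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, Geom. Funct. Anal. \textbf{28} (2018), 1780--1862, arXiv:1709.04528.

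\end{thebibliography}

\end{document}
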